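\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{assu}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}

\title[Stabilisation on surfaces]{Stabilisation of waves on compact surfaces with very rough dampings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq and G\'erard conjectured that a bounded damping stabilises the wave equation uniformly exactly when its averages on thin geodesic tubes are bounded from below. On the flat two dimensional torus, this is known for polygonal dampings and for dampings in $H^{1/2}$. We prove it on every compact surface, as soon as the mean oscillation of the damping on tubes, at relative scale $\delta$, is $O((\log\log 1/\delta)^{-s})$ for some $s>1/2$. This covers all bounded dampings in $BV$ or in $H^{1/2}$, as well as some characteristic functions of nowhere dense sets which lie in no $H^\sigma$, $\sigma>0$. For $BV$ dampings we deduce an explicit left/right criterion.
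\end{abstract}

\maketitle

\section{Notations and main results}

Let $M$ be a smooth compact connected Riemannian surface without boundary, and let $a,m\in L^\infty(M)$ be nonnegative. The solutions of
\begin{equation}
(\partial_t^2-\Delta+a\,\partial_t+m)u=0,\qquad (u,\partial_tu)|_{t=0}\in (H^1\times L^2)(M),
\end{equation}
have a nonincreasing energy
\[
E_m(u)(t)=\int_M\bigl(|\nabla u|^2+|\partial_tu|^2+m|u|^2\bigr).
\]
\emph{Uniform stabilisation} means that $E_m(u)(t)\le Ce^{-ct}E_m(u)(0)$, with $C,c>0$ independent of $u$. For continuous $a$, it is equivalent to the geometric control condition \cite{RT,BLR,BG97}. For bounded $a$, Burq and G\'erard \cite{BG} introduced the condition
\begin{equation*}\tag{GGCC}\label{ggcc}
\exists\,T>0:\qquad \liminf_{\ep\to0}\ \inf_{\rho\in S^*M}\ \frac1{\operatorname{Vol}(\Gamma_{\rho,\ep,T})}\int_{\Gamma_{\rho,\ep,T}}a>0 .
\end{equation*}
Here $\Gamma_{\rho,\ep,T}$ is the $\ep$-neighbourhood of the geodesic segment of length $T$ issued from $\rho$.

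\begin{theo}[Burq--G\'erard \cite{BG}]\label{th.bg}
On any compact manifold, uniform stabilisation implies \eqref{ggcc}. The converse holds on $\R^2/(A\mathbb Z\times B\mathbb Z)$ if $a$ is a finite positive combination of characteristic functions of polygons.
\end{theo}

They conjectured that the converse always holds. The closest subsequent result is the following.

\begin{theo}[Jaye--Sethi \cite{JS}]\label{th.js}
On $\R^2/\mathbb Z^2$, with $m=0$, \eqref{ggcc} implies uniform stabilisation if $a\in H^{1/2}\cap L^\infty$.
\end{theo}

Neither theorem contains the other, since $H^{1/2}$ excludes jumps across curves, and both proofs use the flat structure. Other results concern polyhedra in higher dimensional tori \cite{Ro}, hemispheres and Zoll surfaces of revolution \cite{Le,Zh}, and dampings depending on one variable on product manifolds \cite{Sh}. See also \cite{HPT,GJM}.

We measure the roughness of $a$ by its mean oscillation on tubes. For $0<\delta\le1$, set
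\begin{equation}\label{omega}
\omega_a(\delta)^2=\sup_{\rho\in S^*M}\ \sup_{\substack{0<\ep\le1\\0<r\le\delta\ep}}\ \frac1{\ep\,r^2}\int_{\Gamma_{\rho,\ep,1}}\int_{B(P,r)}|a(P)-a(Q)|^2\,dQ\,dP .
\end{equation}
This quantity is bounded for every $a\in L^\infty(M)$. We require it to tend to $0$, at a very slow rate. Let $\delta_k=\exp(-\exp 2^k)$.

\begin{assu}\label{assu}
The damping satisfies
\begin{equation}\label{series}
\sum_{k\ge1}2^{k/2}\,\omega_a(\delta_k)<\infty,
\end{equation}
or is a limit in $L^\infty(M)$ of functions which do.
\end{assu}

In particular the assumption holds if $\omega_a(\delta)=O((\log\log1/\delta)^{-s})$ for some $s>1/2$. We can now state the main theorem.

\begin{theo}\label{th.main}
Let $M$ be any compact surface, and let $a$ satisfy Assumption~\ref{assu}. Then uniform stabilisation holds if and only if \eqref{ggcc} holds.
\end{theo}

\begin{rema}\label{r.ex}
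The functions satisfying Assumption~\ref{assu} form a closed subalgebra of $L^\infty(M)$ which contains $C(M)$. It also contains every bounded $a$ such that, for some $1\le p<\infty$,
\[
r^{-2}\int_M\int_{B(P,r)}|a(P)-a(Q)|^p\,dQ\,dP=O(r).
\]
Indeed H\"older's inequality then gives $\omega_a(\delta)=O(\delta^{1/\max(p,2)})$. This applies to $BV$ ($p=1$), to $H^{1/2}$ ($p=2$) and to $B^{1/p}_{p,\infty}$, $1<p<\infty$. Hence Theorem~\ref{th.main} contains Theorem~\ref{th.js} and the converse part of Theorem~\ref{th.bg}, and extends both to all surfaces.
\end{rema}

\begin{rema}
No Sobolev regularity is needed. On $\R^2/\mathbb Z^2$, let $r_j=2^{-2^j}$, and let $D_j$ be the union of the open discs of radius $cj^{-3}r_j$ centred on $r_j\mathbb Z^2$, with $c$ small. Let $a$ be the characteristic function of the complement of $\bigcup_jD_j$, a closed set with empty interior. A unit segment meets $D_j$ in length $O(cj^{-3})$. It meets the $\delta$-neighbourhood of $\partial D_j$ in length $O(\delta^{1/2}/r_j)$. Thus \eqref{ggcc} holds, and
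\[
\omega_a(\delta)^2\le C\sum_j\min(j^{-3},\delta^{1/2}/r_j)\le C(\log\log1/\delta)^{-2}.
\]
So $a$ stabilises uniformly. It lies in no $H^\sigma$, $\sigma>0$, because the translation by $(r_j/2,0)$ changes it on a set of area at least $c'j^{-6}$.
\end{rema}

For polygons, Burq and G\'erard express \eqref{ggcc} as a left/right condition on geodesics. This also extends. Let $\gamma:\R\to M$ be a unit speed geodesic with parallel unit normal $\nu$. If $a\in BV(M)$, the essential limits
\[
a^\pm_\gamma(t)=\lim_{X\to0^\pm}a\bigl(\exp_{\gamma(t)}(X\nu(t))\bigr)
\]
exist for almost every $t$. Denote by $K_M$ the Gauss curvature.

\begin{coro}\label{coro}
Let $0\le a\in BV(M)\cap L^\infty(M)$; for instance, $a$ may be the characteristic function of a set of finite perimeter. Uniform stabilisation holds if and only if, for every geodesic $\gamma$ and every solution $J\not\equiv0$ of $J''+K_M(\gamma)J=0$,
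\begin{equation}\label{LR}
\int_{\{J>0\}}a^+_\gamma\,dt+\int_{\{J<0\}}a^-_\gamma\,dt>0 .
\end{equation}
On a flat torus, this means that along each closed geodesic neither $a_\gamma^+$ nor $a_\gamma^-$ vanishes almost everywhere.
\end{coro}

One half of the proof needs no regularity. A \emph{quasi-mode} is a sequence $u_n\in H^2(M)$, attached to some $h_n\to0$, such that
\[
\|u_n\|_{L^2}=1,\qquad \|(h_n^2\Delta+1)u_n\|_{L^2}=o(h_n).
\]
Define the averaged damping
\[
a_r(P)=r^{-2}\int_M\bigl(1-d(P,Q)/r\bigr)_+\,a(Q)\,dQ .
\]

\begin{theo}\label{th.av}
If $0\le a\in L^\infty(M)$ satisfies \eqref{ggcc}, then every quasi-mode satisfies
\[
\liminf_{\delta\to0}\ \limsup_{n\to\infty}\int_Ma_{\delta\sqrt{h_n}}\,|u_n|^2>0 .
\]
\end{theo}

\begin{rema}
We do not settle the conjecture for arbitrary bounded dampings, and we do not treat dimensions $d\ge3$. Assumption~\ref{assu} is used only to pass from $a_{\delta\sqrt h}$ to $a$. Its rate absorbs the factor $(\log\log N)^{1/2}$ in Proposition~\ref{p.nc}.
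\end{rema}

Section~\ref{s.first} reduces the problem to a one dimensional evolution along a geodesic. Section~\ref{s.wp} decomposes its solutions into wave packets of width $h^{1/2}$, and proves an orthogonality estimate for their products. In Section~\ref{s.nc} we deduce that solutions can hardly concentrate below this width. Theorem~\ref{th.av} is proved in Section~\ref{s.av} by a dichotomy: where one packet carries a fixed share of the density we use unique continuation, and elsewhere the interferences average out. Theorem~\ref{th.main} and Corollary~\ref{coro} follow in Sections~\ref{s.end} and~\ref{s.bv}.

Several ingredients come from earlier work. The contradiction argument on quasi-modes and the role of the scale $h^{1/2}$ are from \cite{BG}. The reduction to an evolution follows \cite{KTZ}, and the propagation of packets is taken from \cite{KT,MMT}. Lemma~\ref{l.bessel} is a variable coefficient form of the Fefferman--C\'ordoba biorthogonality \cite{Co}; compare the phase space approach of \cite{BGNO}. Proposition~\ref{p.nc} is related to the weighted estimates of Carbery--Iliopoulou--Wang \cite{CIW}. In the plane, these involve $L^{3/2}$ norms on tubes and lose a small power of the frequency. The splitting by multiplicity in Section~\ref{s.av} is in the spirit of the high--low method \cite{GSW}. The Luzin--Privalov theorem was applied to Schr\"odinger observability by Burq--Zhu \cite{BZ}.

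\section{First micro-localization}\label{s.first}

By \cite[Appendix A.3]{BG}, a nontrivial damping stabilises uniformly if and only if
\[
\|u\|_{L^2}\le C\bigl(\|a^{1/2}u\|_{L^2}+h^{-1}\|(h^2\Delta+1)u\|_{L^2}\bigr)
\]
for all $u\in H^2(M)$ and all small $h$. Equivalently, no quasi-mode satisfies $\int a|u_n|^2\to0$. We usually drop the index $n$, and we put
\[
\ep=h^{1/2},\qquad \la x\ra=(1+|x|^2)^{1/2},\qquad w(x)=\la x\ra^{-2}.
\]
The constants in $\lesssim$ and $\approx$ never depend on $h$, which is assumed small.

Fix $\rho_0\in S^*M$ and $T\ge1$. Let $\gamma$ be the geodesic which passes through $\rho_0$ at time $T/2$, and let $\Phi(t,X)=\exp_{\gamma(t)}(X\nu(t))$. For $X_0$ small, $\Phi$ is a local diffeomorphism of bounded multiplicity on the strip $(-3,T+3)\times(-3X_0,3X_0)$. There the metric reads $G^2dt^2+dX^2$, with $G=1+O(X^2)$ and $1/2\le G\le2$. Near $(\tau,\Xi)=(1,0)$, the symbol $G^{-2}\tau^2+\Xi^2-1$ is a nonvanishing multiple of
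\[
\tau+p(t,X,\Xi),\qquad p=-G\sqrt{1-\Xi^2}.
\]
We have $\partial_\Xi^2p\ge1/2$ on $\{-2\le t\le T+2,\ |X|\le2X_0,\ |\Xi|\le1/2\}$. We extend $p$ from this set to a real function in $C_0^\infty(\R^3)$.

The Hamilton flow of $p$ fixes the origin. Choose a disc $\Omega\subset\R^2$ centred at $0$ such that the trajectories starting in $3\Omega$ at $t=0$ stay in
\[
\mathcal O=\{|X|<X_0/2,\ |\Xi|<1/4\}
\]
for $-2\le t\le T+2$. For these trajectories, $t\mapsto\Phi(t,X(t))$ is a reparametrised geodesic.

We rescale by $X=\ep x$, and set
\[
q(t,z)=h^{-1}p(t,\ep z),\quad z=(x,\xi),\qquad \Omega_h=\ep^{-1}\Omega .
\]
Let $U(t,s)$ be the unitary propagator of $D_t+q^w(t,x,D_x)$ on $L^2(\R)$, where $q^w$ is the Weyl quantization. For $z=(x_0,\xi_0)$, put
\[
g_z(x)=2^{-1/2}\pi^{-3/4}e^{i\xi_0(x-x_0)-(x-x_0)^2/2},\qquad g_z(t)=U(t,0)g_z .
\]
Then $\psi=\int\la\psi,g_z\ra g_z\,dz$ and $\|\psi\|_{L^2}^2=\int|\la\psi,g_z\ra|^2dz$.

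Fix $\theta\in C_0^\infty((-2X_0,2X_0);[0,1])$ equal to $1$ on $[-X_0,X_0]$. To a function $\beta$ on $M$ we associate
\[
\widetilde\beta(t,x)=\theta(\ep x)\,\beta(\Phi(t,\ep x)).
\]
Integrals in $(t,x)$ are over $[0,T]\times\R$ unless otherwise stated.

\begin{lemm}\label{l.red}
Let $u$ be a quasi-mode, and let $\beta=\beta_h\ge0$ be uniformly bounded on $M$.
\begin{enumerate}
\item If $\chi\in C_0^\infty(T^*M)$ is supported close enough to $\rho_0$, then
\[
\int_M\beta\,|\Op_h(\chi)u|^2\lesssim\sup_v\iint\widetilde\beta\,|v|^2+o(1).
\]
The supremum is over all $v(t)=\int_{\Omega_h}W(z)g_z(t)\,dz$ with $\|W\|_{L^2}=1$.
\item Assume that $u$ has a semi-classical measure whose support contains $\rho_0$. There are $\psi=\psi_h$, independent of $\beta$, with $\|\psi\|_{L^2}=1$ and $\int_{\Omega_h}|\la\psi,g_z\ra|^2dz\to1$, such that
\[
\iint\widetilde\beta\,|U(t,0)\psi|^2\lesssim\int_M\beta|u|^2+o(1)
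\]
whenever $\beta$ has Lipschitz constant $O(1/\ep)$.
\end{enumerate}
The implicit constants do not depend on $\beta$.
\end{lemm}

\begin{proof}
Let $\mathcal L=hD_t+p^w(t,X,hD_X)$. Microlocally near the bicharacteristic $\{X=\Xi=0,\ \tau=1\}$, we have $\mathcal L=F(h^2\Delta+1)+hR$, with semi-classical operators $F,R$ of order $0$.

(1) We may assume that $u'=\Op_h(\chi)u$ is supported in a small patch, which we lift near $(T/2,0)$. Then $f=h^{-1}\mathcal Lu'$ is bounded in $L^2$. After rescaling,
\[
u'(t)=i\int_0^tU(t,0)\,U(0,s)f(s)\,ds .
\]
If the support of $\chi$ is small, Egorov's theorem shows that $U(0,s)f(s)$ is microlocalised in $\Omega/2$. Its coefficients on the $g_z$, $z\notin\Omega_h$, are thus $O(h^\infty)$ in $L^2(ds\,dz)$. Minkowski's inequality gives the claim.

(2) We lift $u$ to the strip. Let $Q=\Op_h(e)$, with $e$ compactly supported near the bicharacteristic, and let $R_0$ be the principal symbol of $R$. Then
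\[
\mathcal LQ=QF(h^2\Delta+1)+h\Op_h\bigl(eR_0-i\{\tau+p,e\}\bigr)+O(h^2).
\]
Since $\{\tau+p,t\}=1$, we can solve $i\{\tau+p,e\}=eR_0$ for $-1\le t\le T+1$, and cut off outside this interval. We take data at $t=0$ supported very near $(X,\tau,\Xi)=(0,1,0)$ and equal to $1$ there.

Then $\mathcal LQu=o(h)$ in $L^2((0,T)\times\R)$. After rescaling, $Qu=U(t,0)\psi+o(1)$ in this space, with $\psi$ bounded and microlocalised in $\Omega/2$. As $e(\rho_0)\ne0$, the norm of $\psi$ is bounded from below, so it can be normalised.

Finally let $\eta>0$ and $b=(\theta\,\beta\circ\Phi+\eta)^{1/2}$. This function has Lipschitz constant $O_\eta(1/\ep)$, so Schur's test gives $\|[b,Q]\|=O_\eta(h/\ep)\to0$. Hence $\|bQu\|_{L^2}^2\lesssim\int\beta|u|^2+\eta+o(1)$, and $\eta$ is arbitrary.
\end{proof}

\section{Wave packets}\label{s.wp}

\subsection{Propagation}

The $z$-derivatives of $q$ of order at least $2$ are bounded uniformly in $h$, and $|\nabla q|\lesssim1/\ep$. Hence the flow $z\mapsto z(t)=(x_z(t),\xi_z(t))$ of $q$ is uniformly bi-Lipschitz, and
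\begin{equation}\label{speed}
|\dot x_z|\lesssim1/\ep,\qquad|\dot x_z-\dot x_{z'}|\lesssim|z-z'| .
\end{equation}
Let $\mathcal T_z(t)f(y)=e^{i\phi_z(t)-i\xi_z(t)y}f(x_z(t)+y)$. For a suitable real $\phi_z$ with $\phi_z(0)=0$, the operator $U_z(t,s)=\mathcal T_z(t)U(t,s)\mathcal T_z(s)^{-1}$ is the propagator associated with
\[
q_z(t,\zeta)=q(t,z(t)+\zeta)-q(t,z(t))-\nabla q(t,z(t))\cdot\zeta .
\]
For a real symbol with bounded derivatives of order at least $2$, the matrix of the propagator in the family $(g_z)$ decays rapidly away from the graph of the flow; see \cite{KT} or \cite[Theorem 1]{MMT}. The flow of $q_z$ fixes $0$. Therefore $U_z(t,s)$ is bounded on the Schwartz space $\mathcal S$, uniformly in $z$, $h$ and $t,s\in[0,T]$.

We say that a measurable family $(f_z)$ consists of \emph{packets at time $t$} if $\mathcal T_z(t)f_z$ stays in a fixed bounded subset of $\mathcal S$. Thus $U(s,t)$ maps packets at time $t$ to packets at time $s$, and the $g_z(t)$ are packets at time $t$. For packets, $\la f_z,f_{z'}\ra=O(\la z-z'\ra^{-\infty})$. So Schur's test and duality give
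\begin{equation}\label{frame}
\Bigl\|\int W(z)f_z\,dz\Bigr\|_{L^2}\lesssim\|W\|_{L^2},\qquad\int|\la f,f_z\ra|^2dz\lesssim\|f\|_{L^2}^2 .
\end{equation}
Moreover, for all $j$ and $A$,
\begin{equation}\label{product}
\bigl|\partial_x^j\bigl(e^{-i(\xi_z(t)-\xi_{z'}(t))x}g_z(t)\overline{g_{z'}(t)}\bigr)\bigr|\lesssim\la x-x_z(t)\ra^{-A}\la x-x_{z'}(t)\ra^{-A}.
\end{equation}

We also need the transversality estimate
\begin{equation}\label{transv}
\int_0^Tw(x_z(t)-x_{z'}(t))\,dt\lesssim\la z-z'\ra^{-1},\qquad z,z'\in\Omega_h .
\end{equation}
To prove it, let $r=|z-z'|\ge1$ and $d=x_z-x_{z'}$. We have $|\dot d|\lesssim r$. Since $\partial_\Xi^2p\ge1/2$ on $\mathcal O$, we also have $|\dot d|\gtrsim r$ where $|d|<cr$, for a small $c$. Only boundedly many components of $\{|d|<cr\}$ meet $\{|d|<cr/2\}$, and each contributes $O(1/r)$. The remaining times contribute $O(1/r^2)$.

\subsection{Orthogonality of products}

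For a function $b(t,x)$, set
\[
A_b=\int_0^TU(0,t)\,b(t)\,U(t,0)\,dt,\qquad\Lambda_b(z,z')=\la A_bg_z,g_{z'}\ra=\iint b\,g_z(t)\overline{g_{z'}(t)} .
\]
The \emph{spectrum} of $b$ always refers to the Fourier transform in $x$.

\begin{lemm}\label{l.bessel}
Let $(f_z)$ and $(f'_z)$, $z\in\Omega_h$, be packets at time $0$. If $b\in L^2$ has spectrum in $\{|k|\ge\kappa\}$, $\kappa>0$, then
\[
\iint_{\Omega_h^2}|\la A_bf_z,f'_{z'}\ra|^2\,dz\,dz'\lesssim(\kappa^{-1}+h)\,\|b\|_{L^2}^2 .
\]
\end{lemm}

\begin{proof}
We may assume that $b$ is supported in a time interval of small fixed length. Let $\Pi=\chi^w(\ep x,\ep D_x)$, with $\chi\in C_0^\infty(3\Omega)$ real and equal to $1$ on $2\Omega$. For $z\in\Omega_h$, the functions $(1-\Pi)f_z$ and $(1-\Pi)f'_z$ are $O(h^\infty)$ times packets. Since $|\Omega_h|\lesssim1/h$, replacing $A_b$ by $\Pi A_b\Pi$ costs $O(h^\infty)\|b\|_{L^2}^2$. By \eqref{frame}, it remains to estimate the Hilbert--Schmidt norm
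\begin{equation}\label{hs}
\|\Pi A_b\Pi\|_{HS}^2=\int b(t,x)\,\overline{b(s,y)}\;|\mathcal K(t,x;s,y)|^2\,dt\,dx\,ds\,dy,
\end{equation}
where $\mathcal K$ is the kernel of $U(t,0)\Pi^2U(0,s)$.

We use Egorov's theorem and the short time parametrix \cite[Chapters 10 and 11]{Zw}. With $X=\ep x$ and $Y=\ep y$, and up to $O(h^\infty)$ in $\mathcal S(\R^2)$,
\[
\mathcal K=\frac\ep{2\pi h}\int e^{\frac ih((X-Y)\eta-(t-s)S(t,s,X,\eta))}B(t,s,X,\eta;h)\,d\eta .
\]
The amplitude $B$ is bounded in $C^\infty$ and supported in $\{|X|<X_0,\ |\eta|<1/3\}$. The phase is $S=p+O(t-s)$, so $\partial_\eta^2S\ge1/4$ for $|X|\le X_0$ and $|\eta|\le1/2$.

Suppose $|t-s|\ge h$, and put $V=(X-Y)/(t-s)$. Stationary and nonstationary phase, with large parameter $|t-s|/h$, show that $|t-s|\,|\mathcal K|^2$ and its $V$-derivatives are $O(w(V))$. Here the oscillating factor disappears on taking the modulus. If $|t-s|\le h$, we put $e^{-i(t-s)S/h}$ in the amplitude and integrate by parts. In both cases, with $d=h+|t-s|$,
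\[
\bigl|\partial_y^j|\mathcal K|^2\bigr|\lesssim d^{-1}(\ep/d)^j\,w\bigl(\ep(x-y)/d\bigr),\qquad j=0,2 .
\]
By Schur's test, this kernel has norm $O(\ep^{-1}(\ep/d)^j)$ on $L^2(\R)$. Moreover $b(s)=\partial_y^2b_1(s)$ with $\|b_1(s)\|_{L^2}\le\kappa^{-2}\|b(s)\|_{L^2}$. So \eqref{hs} is at most a constant times
\[
\ep^{-1}\iint\min\Bigl(1,\frac{\ep^2}{\kappa^2|t-s|^2}\Bigr)\|b(t)\|_{L^2}\|b(s)\|_{L^2}\,dt\,ds\lesssim\kappa^{-1}\|b\|_{L^2}^2 .\qedhere
\]
\end{proof}

The next lemma localises this estimate. For $c\in\Omega_h$ we write $B(c,R)=\{z\in\Omega_h:|z-c|<R\}$.

\begin{lemm}\label{l.weight}
Fix $\alpha,\alpha'\in\R$. Let $c\in\Omega_h$, $j\in\R$ and $\ell,R\ge1$. Let $I\subset[0,T]$ be an interval with left endpoint $t_I$ and $|I|R\le3T\ell$. Put $y_z=x_z(t_I)-x_c(t_I)-j$. If $b$ is bounded with spectrum in $\{|k|\ge\kappa\}$, where $4\le\kappa\lesssim1/\ep$, then
\begin{multline*}
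\iint_{B(c,R)^2}|\Lambda_{1_Ib}(z,z')|^2\,\la y_z/\ell\ra^\alpha\la y_{z'}/\ell\ra^{\alpha'}dz\,dz'\\
\lesssim\frac1\kappa\int_I\int|b|^2\,\Bigl\la\frac{x-x_c(t)-j}\ell\Bigr\ra^{\alpha+\alpha'}dx\,dt .
\end{multline*}
\end{lemm}

\begin{proof}
Let $\vartheta_\alpha=\la\cdot\ra^{\alpha/2}*\varphi$, where $0\le\varphi\in\mathcal S$ is nonzero with spectrum in $[-1,1]$. Then $\vartheta_\alpha\approx\la\cdot\ra^{\alpha/2}$, and each derivative of $\vartheta_\alpha$ is $O(\vartheta_\alpha)$. Set
\[
\vartheta(t,x)=\vartheta_\alpha\Bigl(\frac{x-x_c(t)-j}\ell\Bigr),\qquad f_z(t)=\la y_z/\ell\ra^{\alpha/2}\,\vartheta(t)^{-1}g_z(t).
\]
Define $\vartheta'$ and $f'_z$ in the same way from $\alpha'$. The integrand on the left is
\[
\Bigl|\int_I\la b\vartheta\vartheta'f_z(t),f'_{z'}(t)\ra\,dt\Bigr|^2 .
\]

For $z\in B(c,R)$ and $t\in I$, \eqref{speed} gives $x_z(t)-x_c(t)-j=y_z+O(\ell)$. So the $f_z(t)$ are packets at time $t$. Conjugating by $\mathcal T_z(t)$, and using that $q_z^w$ is uniformly bounded on $\mathcal S$, we see that $(D_t+q^w)f_z$ is $1+R/\ell$ times a packet. Hence
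\[
U(0,t)f_z(t)=f_z^0+(1+R/\ell)\int_{t_I}^te_z^s\,ds,
\]
where $f_z^0$ and $e_z^s$ are packets at time $0$. The same holds for $f'_z$.

Since $|I|(1+R/\ell)\lesssim1$, the integral over $I$ is a superposition, of bounded total mass, of the quantities estimated in Lemma~\ref{l.bessel}. The functions involved are $1_{I'}b\vartheta\vartheta'$ with $I'\subset I$, and they have spectrum in $\{|k|\ge\kappa-2\}$. Minkowski's inequality ends the proof.
\end{proof}

\section{A non concentration estimate}\label{s.nc}

We use the norm
\[
\|b\|_*^2=\sup_{z\in\Omega_h}\ \sup_{\ell\ge1}\ \frac1\ell\iint|b|^2\,w\Bigl(\frac{x-x_z(t)}\ell\Bigr)dx\,dt .
\]
Replacing $w$ by $1_{[-1,1]}$ gives an equivalent norm, by a dyadic decomposition of $w$.

\begin{prop}\label{p.nc}
Let $v(t)=\int_{\Omega_h}W(z)g_z(t)\,dz$ with $\|W\|_{L^2}=1$. If $b$ is bounded with spectrum in $[-N,N]$, $N\ge16$, then
\[
\Bigl|\iint b\,|v|^2\Bigr|\lesssim(\log\log N)^{1/2}\,\|b\|_* .
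\]
\end{prop}

The rest of this section proves the proposition.

\subsection{Decomposition}

We start from
\[
\iint b|v|^2=\iint\Lambda_b(z,z')W(z)\overline{W(z')}\,dz\,dz' .
\]
Let $r_0$ be a large fixed power of $2$. Since $|\Lambda_b|\lesssim\|b\|_*$, the pairs with $|z-z'|<r_0$ contribute $O(\|b\|_*)$. For dyadic $r\ge r_0$, let
\[
\mathcal P_r=\{(z,z')\in\Omega_h^2:\ r\le|z-z'|<2r\},\qquad b_r=\chi(D_x/r)\,b .
\]
Here $\chi\in C_0^\infty(\R\setminus\{0\})$ is even and equal to $1$ on a large fixed annulus.

On $\mathcal P_r$, at each time, either $|x_z-x_{z'}|\gtrsim r$ or $|\xi_z-\xi_{z'}|\approx r$. In both cases \eqref{product} gives
\[
\bigl|(1-\chi(D_x/r))\bigl(g_z(t)\overline{g_{z'}(t)}\bigr)\bigr|\lesssim r^{-3}w(x-x_z(t)).
\]
So $\Lambda_b=\Lambda_{b_r}+O(r^{-3}\|b\|_*)$ on $\mathcal P_r$. By Schur's test these errors contribute $O(\|b\|_*)$ in total.

We have $b_r=0$ for $r>CN$. It thus suffices to consider the set $\mathcal R$ of dyadic $r$ with $r_0\le r\le\min(CN,\operatorname{diam}\Omega_h)$. Let $L=2+\#\mathcal R$, so that $L\lesssim\log N$.

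We shall use the weighted Littlewood--Paley inequality
\begin{equation}\label{lp}
\sum_r\int|b_r|^2\,w\Bigl(\frac{x-x_0}\ell\Bigr)dx\lesssim\int|b|^2\,w\Bigl(\frac{x-x_0}\ell\Bigr)dx,\qquad\ell\ge1 .
\end{equation}
Indeed, Plancherel's theorem and the decay of the kernel of $\chi(D_x/r)$ give $\sum_r\int_j^{j+1}|b_r|^2\lesssim\int|b|^2\la x-j\ra^{-4}$. One then multiplies by $w((j-x_0)/\ell)$ and sums over $j\in\mathbb Z$.

Let $\mu$ be the probability measure $|W|^2dz$ on $\Omega_h$. Define
\begin{gather*}
\sigma_r(z,t)=\int_{B(z,2r)}w(x_z(t)-x_{z'}(t))\,d\mu(z'),\\
V_r(z)=\frac{\mu(B(z,2r))}r,\qquad\Theta_r(z)=\frac1L\sum_{r'\in\mathcal R,\ r'\ge r}V_{r'}(z).
\end{gather*}
The function $\sigma_r$ is the density, along the trajectory of $z$, of the packets in $B(z,2r)$. Its size would be $V_r$ if these packets were evenly spread.

For each $r$, cut $[0,T]$ into $r$ equal intervals $I$. For $(z,z')\in\mathcal P_r$, put
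\[
d=x_z(t_I)-x_{z'}(t_I),\qquad\varpi=\la d\ra^3\sigma_r(z,t_I)+\Theta_r(z).
\]
By the Cauchy--Schwarz inequality, the remaining sum is at most $(S_1S_2)^{1/2}$, where
\[
S_1=\sum_{r,I}r\iint_{\mathcal P_r}|\Lambda_{1_Ib_r}|^2\,\varpi\,dz\,dz',\qquad S_2=\sum_{r,I}\frac1r\iint_{\mathcal P_r}\frac{d\mu(z)\,d\mu(z')}\varpi .
\]
We show that $S_1\lesssim\|b\|_*^2$ and $S_2\lesssim\log L$. Let $\mathcal C_r$ be a maximal $r$-separated subset of $\Omega_h$. The balls $B(c,r)$, $c\in\mathcal C_r$, cover $\Omega_h$, and the balls $B(c,3r)$ have bounded overlap.

\subsection{Estimate of $S_1$}

Consider first the term $\la d\ra^3\sigma_r$. For $c\in\mathcal C_r$, let
\[
\sigma^c(t,x)=\int_{B(c,3r)}w(x-x_z(t))\,d\mu(z).
\]
Take $z\in B(c,r)$, and choose $j\in\mathbb Z$ such that $|y_z|\le1$ in the notation of Lemma~\ref{l.weight}. Then $\la d\ra\approx\la y_{z'}\ra$. Also $\sigma_r(z,t_I)\lesssim\sigma^c(t,x_c(t)+j)$ for all $t\in I$.

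Apply Lemma~\ref{l.weight} with $\ell=1$, $R=3r$ and $(\alpha,\alpha')=(-7,3)$. It bounds this part of $S_1$ by a constant times
\[
\sum_r\sum_{c\in\mathcal C_r}\sum_j\iint|b_r|^2\,\sigma^c(t,x_c(t)+j)\,\la x-x_c(t)-j\ra^{-4}\,dx\,dt .
\]
Since $\sigma^c(t,x')\lesssim\la x-x'\ra^2\sigma^c(t,x)$, we can sum over $j$ and then over $c$. Using \eqref{lp}, we obtain the bound
\[
\int\sum_r\iint|b_r|^2\,w(x-x_z(t))\,dx\,dt\;d\mu(z)\lesssim\|b\|_*^2 .
\]

For the term $\Theta_r$, fix $r'\in\mathcal R$ and $c\in\mathcal C_{r'}$. On $B(c,r')$ we have $V_{r'}\le\mu(B(c,3r'))/r'$. Apply Lemma~\ref{l.weight} with $\ell=r'$, $R=3r'$, $j=0$ and $(\alpha,\alpha')=(-2,0)$, and then \eqref{lp}:
\[
\sum_{r\le r'}\sum_Ir\iint_{B(c,3r')^2}|\Lambda_{1_Ib_r}|^2\lesssim\sum_r\iint|b_r|^2\,w\Bigl(\frac{x-x_c(t)}{r'}\Bigr)\lesssim r'\,\|b\|_*^2 .
\]
Summing over $c$, each $r'$ contributes $O(\|b\|_*^2/L)$. Hence $S_1\lesssim\|b\|_*^2$.

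\subsection{Estimate of $S_2$}

Distinguishing the cases $\la d\ra\le L$ and $\la d\ra>L$, we find
\[
\frac1\varpi\le w(d)\Bigl(\frac1{\sigma_r+L^{-2}\Theta_r}+\frac1{L\sigma_r}\Bigr).
\]
By \eqref{speed}, the right side changes by a bounded factor if $t_I$ is replaced by any $t\in I$. The integral of $w(d)$ over $\{z':(z,z')\in\mathcal P_r\}$ with respect to $\mu$ is $\sigma_r-\sigma_{r/2}$. Therefore
\begin{equation}\label{s2}
S_2\lesssim1+\int\!\!\int_0^T\sum_{r\in\mathcal R}\frac{\sigma_r-\sigma_{r/2}}{\sigma_r+L^{-2}\Theta_r}\,dt\,d\mu(z).
\end{equation}
Let $V(z)=\max_{r\in\mathcal R}V_r(z)$, attained at $r_*$, and let
\[
Y(z,t)=\sum_{r\in\mathcal R}\frac{V_r}{\sigma_r},\qquad\bar\sigma=\sigma_{\max\mathcal R},\qquad s=\frac V{L^3+Y}.
\]
If $r\le r_*$, then $L^{-2}\Theta_r\ge s$. If $r\ge r_*$, then $\sigma_r\ge\sigma_{r_*}\ge V/Y\ge s$. So each denominator in \eqref{s2} is at least $(\sigma_r+s)/2$. The sum in \eqref{s2} is thus at most
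\begin{equation}\label{logs}
2\sum_{r}\log\frac{\sigma_r+s}{\sigma_{r/2}+s}\le2\log\Bigl(1+\frac{\bar\sigma}V\Bigr)+2\log(L^3+Y).
\end{equation}

By \eqref{transv}, $\int_0^T\bar\sigma\,dt\lesssim\sum_rV_r\le LV$. To bound $Y$, fix $t$, $r$ and $c\in\mathcal C_r$. Split $B(c,r)$ into $O(r)$ sets $Z$ according to the integer part of $x_z(t)$. On each of them $\sigma_r\gtrsim\mu(Z)$. Hence
\[
\int_{B(c,r)}\frac{V_r}{\sigma_r}\,d\mu\lesssim\mu(B(c,3r)),\qquad\text{and so}\qquad\int Y\,d\mu\lesssim L .
\]
Jensen's inequality applied to \eqref{logs} now gives $S_2\lesssim\log L$. This proves Proposition~\ref{p.nc}.\qed

\section{The averaged damping, proof of Theorem~\ref{th.av}}\label{s.av}

\subsection{Setting}

Assume that the conclusion fails. Then there are $\eta_j\in(0,1]$ such that
\[
\limsup_{n\to\infty}\int_Ma_{\eta_j\ep}|u|^2\le4^{-j},
\]
and this persists along subsequences. We extract a semi-classical measure, which is a probability measure on $S^*M$, and take $\rho_0$ in its support. We take $T=2T_0+2$, where $T_0$ is a time for which \eqref{ggcc} holds.

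Let $v=U(t,0)\psi$, with $\psi$ from Lemma~\ref{l.red}(2). Put $\beta^\delta=\widetilde{a_{\delta\ep}}$ for $0<\delta\le1$, and $\beta^0=\widetilde a$. Then
\begin{equation}\label{small}
\limsup_{n\to\infty}\iint\beta^{\eta_j}|v|^2\lesssim4^{-j}.
\end{equation}
The $\beta^\delta$ are uniformly bounded. The definition of $a_r$ gives
\begin{equation}\label{b1}
\beta^\delta\le\delta^{-2}\beta^1,\qquad\beta^{\delta/4}(t,x')\lesssim\beta^\delta(t,x)+\ep\quad\text{if }|x-x'|\le\delta/4 .
\end{equation}

By Fubini's theorem, the integral of $a_r\circ\Phi$ over a set is controlled by that of $a\circ\Phi$ over its $2r$-neighbourhood, and conversely. Let $E\subset[0,T]$, and let $E'$ be its $C\ep$-neighbourhood in $[0,T]$. Using \eqref{speed}, we obtain
\begin{equation}\label{b2}
\int_E\int_{|x-x_z(t)|\le R}\beta^{\delta'}\lesssim\int_{E'}\int_{|x-x_z(t)|\le R+C}\beta^{\delta}+O_R(\ep),
\end{equation}
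uniformly for $\delta,\delta'\in[0,1]$ and $z\in\Omega_h$.

For $z\in\Omega_h$, the curve $\Phi(t,\ep x_z(t))$, $1\le t\le T-1$, is a geodesic of length at least $T_0$. So \eqref{ggcc} and \eqref{b2} with $\delta'=0$ give $c_0>0$, independent of $\delta$, such that
\begin{equation}\label{b3}
\iint\beta^\delta\,w(x-x_z(t))\,dx\,dt\ge c_0,\qquad z\in\Omega_h .
\end{equation}

Let $W(z)=\la\psi,g_z\ra=\la v(t),g_z(t)\ra$ and $H=|W|^2$. Define
\[
\sigma(t,x)=\int_{\R^2}H(z)\,w(x-x_z(t))\,dz .
\]
For each $x_0$, the functions $\bigl(w(\cdot-x_0)/w(x_z(t)-x_0)\bigr)^{\pm1/2}g_z(t)$ are packets. The two estimates \eqref{frame} thus give
\begin{equation}\label{sigma}
\sigma\approx|v|^2*w,
\end{equation}
where convolutions are in $x$. For $K\ge1$, let $\sigma^K(t,x)$ be the part of the integral defining $\sigma(t,x)$ on which $z\notin\Omega_h$ or $KH(z)>\sigma(t,x)$.

\subsection{Unique continuation}

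\begin{lemm}\label{l.ucp}
Let $q_\infty=\frac12(\alpha_1\xi^2+2\alpha_2y\xi+\alpha_3y^2)$, with smooth real coefficients $\alpha_i(t)$ and $\alpha_1>0$. Let $f\in C([0,T];\mathcal S'(\R))$ be a nonzero solution of $(D_t+q_\infty^w)f=0$. Assume that $f(t)\in L^2(w\,dy)$ for $t$ in a measurable set $E$. Then $f\ne0$ almost everywhere on $E\times\R$.
\end{lemm}

\begin{proof}
The statement is local in $t$, since $f(t)\neq0$ for every $t$. Locally, solve
\[
\dot\kappa+\alpha_1\kappa^2+2\alpha_2\kappa+\alpha_3=0,\qquad\dot J=(\alpha_1\kappa+\alpha_2)J,\quad J>0,\qquad\dot s=\alpha_1/J^2 .
\]
Write $f=J^{-1/2}e^{i\kappa y^2/2}F(s(t),y/J)$. Then $F(s)=e^{-isD_y^2/2}F_0$ for some nonzero $F_0\in\mathcal S'$.

For $\operatorname{Im}\zeta<0$, the function $F(\zeta,y)=e^{-i\zeta D_y^2/2}F_0(y)$ is holomorphic in $\zeta$ and real analytic in $y$. For real $s$, it is the convolution of $F(s)$ with
\[
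(2\pi i(\zeta-s))^{-1/2}e^{iy^2/(2(\zeta-s))}.
\]
This kernel has integral $1$. When $\zeta\to s$ nontangentially, it is dominated by a multiple of a Gaussian approximate identity. So for $s\in s(E)$, the nontangential limit of $F(\cdot,y)$ at $s$ is $F(s,y)$ at every Lebesgue point $y$ of $F(s)$.

Suppose that $F$ vanishes on a subset of $s(E)\times\R$ of positive measure. Then, for $y$ in a set of positive measure, $F(\cdot,y)$ has nontangential limit $0$ on a set of positive measure. By the Luzin--Privalov theorem \cite[Chapter III]{Ko}, a holomorphic function with this property vanishes identically. Analyticity in $y$ gives $F(\zeta)=0$, hence $F_0=0$, a contradiction.
\end{proof}

\subsection{Dominant packets}

\begin{lemm}\label{l.heavy}
For every $K$, we have $\iint\beta^1\sigma^K\to0$.
\end{lemm}

\begin{proof}
Suppose that the integral is bounded from below along a subsequence. The points $z\notin\Omega_h$ contribute $o(1)$. The region $|x-x_z(t)|>R$ contributes $O(1/R)$. Moreover $\sigma$ changes by a bounded factor when $x$ moves by $O(1)$ and $t$ by $O(\ep)$.

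Together with \eqref{b2}, these facts yield constants $K_1,R_1,c_1>0$ with the following property. Set
\[
E_z=\{t\in[0,T]:\ \sigma(t,x_z(t))\le K_1H(z)\}.
\]
Let $Z$ be the set of $z\in\Omega_h$ such that
\begin{equation}\label{lower}
\int_{E_z}\int_{|x-x_z(t)|\le R_1}\beta^\delta\ge c_1\qquad\text{for all }\delta\in(0,1].
\end{equation}
Then $\int_ZH\ge c_1$.

Fix $(t,x)$. If $t\in E_z$ and $|x-x_z(t)|\le R_1+1$, then $H(z)w(x-x_z(t))\gtrsim\sigma(t,x)$. So these $z$ form a set of bounded Lebesgue measure. Let $J_n\to\infty$ slowly enough. By \eqref{small},
\[
\int_Z\ \sum_{j\le J_n}2^j\int_{E_z}\int_{|x-x_z(t)|\le R_1+1}\beta^{\eta_j}|v|^2\,dx\,dt\;dz\lesssim1\lesssim\int_ZH\,dz .
\]
Choose $z=z_n\in Z$ at which the integrand on the left is $O(H(z))$. Put $E_n=E_z$ and
\[
f_n(t)=H(z)^{-1/2}\,\mathcal T_z(t)v(t).
\]
Then $f_n(t)=U_z(t,s)f_n(s)$ and $|\la f_n(0),g_0\ra|=1$. By \eqref{sigma} and the choice of $z$,
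\begin{equation}\label{fn}
\begin{gathered}
\int|f_n(t)|^2\,w\,dy\lesssim1\quad(t\in E_n),\\
\int_{E_n}\int_{|y|\le R_1+1}\beta^{\eta_j}(t,x_z(t)+y)\,|f_n|^2\,dy\,dt\lesssim2^{-j}\quad(j\le J_n).
\end{gathered}
\end{equation}

We now pass to the limit along a subsequence. Since $E_n\ne\emptyset$, the sequence $f_n(0)$ is bounded in $\mathcal S'$. So we may assume that $f_n(0)\to f(0)\ne0$, and also that $\ep z_n$ converges. Let $q_\infty$ be the quadratic Taylor term of $p$ along the limiting trajectory. It is as in Lemma~\ref{l.ucp}.

The difference $q_z-q_\infty$ and its $\zeta$-derivatives are $o(1)\la\zeta\ra^3$. By Duhamel's formula, $U_z(t,s)$ converges on $\mathcal S$, uniformly in $t$ and $s$, to the propagator $U_\infty(t,s)$ of $q_\infty$. Let $f(t)=U_\infty(t,0)f(0)$. For each $\varphi\in C_0^\infty(\R)$, we get $f_n*\varphi\to f*\varphi$ locally uniformly in $(t,y)$.

We may also assume the weak-$*$ convergences
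\[
1_{E_n}\rightharpoonup e,\qquad1_{E_n}(t)\,1_{|y|\le R_1}\,\beta^{\eta_j/4}(t,x_z(t)+y)\rightharpoonup\beta_j .
\]
Let $E=\{e>0\}$. The $\beta_j$ are uniformly bounded and vanish outside $E\times[-R_1,R_1]$. By \eqref{lower}, $\iint\beta_j\ge c_1$.

Let $\varphi\ge0$ have integral $1$ and support in $\{|y|\le\eta_j/4\}$. By \eqref{b1}, the bounds \eqref{fn} hold, up to $o(1)$, with $f_n*\varphi$, $\eta_j/4$ and $R_1$ in place of $f_n$, $\eta_j$ and $R_1+1$. Let $n\to\infty$, and then let $\varphi$ tend to the Dirac mass. We find that $f(t)$ is bounded in $L^2(w\,dy)$ for almost every $t\in E$, and that $\iint\beta_j|f|^2\lesssim2^{-j}$. Hence, for all $s>0$,
\[
c_1\le\iint\beta_j\lesssim\bigl|\{(t,y)\in E\times[-R_1,R_1]:\ |f|\le s\}\bigr|+s^{-2}2^{-j}.
\]
Letting $j\to\infty$ and then $s\to0$ contradicts Lemma~\ref{l.ucp}.
\end{proof}

\subsection{Averaging of the interferences}

Fix $\delta\in(0,1]$. Let $\varphi\in C_0^\infty(-\delta/4,\delta/4)$ be even and nonnegative, with $\int\varphi=\int w$. Put $D=|v|^2*(w-\varphi)$.

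\begin{lemm}\label{l.flat}
We have $\iint\beta^{\delta/4}|D|\to0$.
\end{lemm}

\begin{proof}
The constants in this proof may depend on $\delta$. We have
\[
D=\iint W(z)\overline{W(z')}\,\bigl(g_z(t)\overline{g_{z'}(t)}\bigr)*(w-\varphi)\,dz\,dz' .
\]
All derivatives of $w-\varphi$ are $O(w)$. So \eqref{product} and integrations by parts give
\begin{equation}\label{point}
\bigl|\bigl(g_z(t)\overline{g_{z'}(t)}\bigr)*(w-\varphi)\bigr|\lesssim\la z-z'\ra^{-4}\,w(x-x_z(t))^{1/2}\,w(x-x_{z'}(t))^{1/2}.
\end{equation}
Let $K,R\ge1$. For $\lambda\in2^{\mathbb Z}$, set
\[
\mathcal A_\lambda=\{(t,x):\ \lambda/2<\sigma\le\lambda\},\qquad Z_\lambda=\{z\in\Omega_h:\ KH(z)\le\lambda\}.
\]
Let $D_\lambda$ be the contribution to $D$ of the pairs $z,z'\in Z_\lambda$ with $|z-z'|\le R$. By \eqref{point} and Schur's test,
\[
|D-D_\lambda|\lesssim R^{-2}\sigma+(\sigma\,\sigma^K)^{1/2}\qquad\text{on }\mathcal A_\lambda .
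\]

The Fourier transform of $w-\varphi$ is $O(\min(|k|,1))$. Applying Lemma~\ref{l.bessel} to $\{|k|\ge1\}$ and to each dyadic shell in $\{|k|<1\}$, we get
\[
\|\Lambda_{b*(w-\varphi)}\|_{L^2(\Omega_h^2)}\lesssim\|b\|_{L^2}\qquad\text{for all }b\in L^2 .
\]
By duality, $\|D_\lambda\|_{L^2}^2\lesssim R^2\int_{Z_\lambda}H^2$. Since $\iint\sigma\lesssim1$, it follows that
\[
\sum_\lambda\iint_{\mathcal A_\lambda}|D_\lambda|\lesssim\Bigl(\sum_\lambda\lambda|\mathcal A_\lambda|\Bigr)^{1/2}\Bigl(R^2\int H^2\sum_{\lambda\ge KH}\lambda^{-1}\,dz\Bigr)^{1/2}\lesssim RK^{-1/2}.
\]
Using \eqref{b1}, we obtain
\[
\iint\beta^{\delta/4}|D|\lesssim R^{-2}+RK^{-1/2}+\Bigl(\iint\beta^1\sigma^K\Bigr)^{1/2}.
\]
Let $n\to\infty$, using Lemma~\ref{l.heavy}. Then let $K\to\infty$, and finally $R\to\infty$.
\end{proof}

We can now conclude. By \eqref{b3}, \eqref{sigma}, Lemma~\ref{l.flat} and \eqref{b1},
\[
c_0-o(1)\le\iint\beta^{\delta/4}\sigma\lesssim\iint\beta^{\delta/4}\,(|v|^2*\varphi)+o(1)\lesssim\iint\beta^\delta|v|^2+o(1).
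\]
The implicit constants here do not depend on $\delta$. For $\delta=\eta_j$ with $j$ large, this contradicts \eqref{small}. Theorem~\ref{th.av} is proved.\qed

\section{Back to the rough damping, proof of Theorem~\ref{th.main}}\label{s.end}

Necessity is part of Theorem~\ref{th.bg}. For sufficiency, let
\[
o_r(P)=r^{-2}\int_M\bigl(1-d(P,Q)/r\bigr)_+\,|a(P)-a(Q)|\,dQ,
\]
so that $a_r\lesssim a+o_r$. We show that every quasi-mode satisfies
\begin{equation}\label{tail}
\lim_{k\to\infty}\ \limsup_{n\to\infty}\int_Mo_{\delta_k\ep}\,|u|^2=0 .
\end{equation}
Together with Theorem~\ref{th.av}, this excludes $\int a|u|^2\to0$, and the theorem follows.

Changing $a$ by $\eta$ in $L^\infty$ changes $o_r$ by $O(\eta)$. So in proving \eqref{tail} we may assume \eqref{series}. Write $u=\sum_i\Op_h(\chi_i)u+o(1)$ in $L^2$, with finitely many $\chi_i$ as in Lemma~\ref{l.red}(1) for $T=1$. It suffices to estimate $\iint b|v|^2$, where $b=\widetilde{o_{\delta_k\ep}}$ and $v$ is as in Proposition~\ref{p.nc}.

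Let $z\in\Omega_h$ and $\ell\ge1$. The part of the strip where $0\le t\le1$ and $|x-x_z(t)|\le\ell$ is mapped into boundedly many tubes $\Gamma_{\rho,\ep',1}$, with $\ep'=\min(2\ell\ep,1)$. By the Cauchy--Schwarz inequality and \eqref{omega},
\begin{equation}\label{o1}
\|b\|_*\lesssim\omega_a(\delta_k).
\end{equation}
Now let $j>k$, so that $\delta_j/\delta_k\le\delta_j^{1/2}$. Let $r=\delta_j\ep$ and $d(P,P')\le r/2$. Then
\[
|o_{\delta_k\ep}(P)-o_{\delta_k\ep}(P')|\lesssim|a(P)-a(P')|+\delta_j^{1/2}.
\]
Averaging over $Q\in B(P,r/2)$, we also have
\[
|a(P)-a(P')|^2\lesssim r^{-2}\int_{B(P,r)}|a(P)-a(Q)|^2dQ+r^{-2}\int_{B(P',r)}|a(P')-a(Q)|^2dQ .
\]
Arguing as for \eqref{o1}, we deduce
\[
\|b(\cdot,\cdot+y)-b\|_*\lesssim\omega_a(\delta_j)+\delta_j^{1/2}\qquad\text{for }|y|\le\delta_j/2 .
\]

Let $b^j=\chi_0(\delta_j^2D_x)b$, with $\chi_0\in C_0^\infty(-1,1)$ and $\chi_0(0)=1$. The convolution kernel has $L^1$ norm $O(\delta_j)$ outside $\{|y|\le\delta_j/2\}$. So
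\[
\|b-b^j\|_*\lesssim\omega_a(\delta_j)+\delta_j^{1/2},\qquad j>k .
\]
The spectrum of $b^j$ lies in $[-N_j,N_j]$, where $N_j=\delta_j^{-2}$ and $\log\log N_j\approx2^j$. Write
\[
b=b^{k+1}+\sum_{j>k}(b^{j+1}-b^j),
\]
with weak-$*$ convergence in $L^\infty$. Proposition~\ref{p.nc} gives, uniformly in $h$ and $v$,
\[
\iint b|v|^2\lesssim\sum_{j\ge k}2^{j/2}\bigl(\omega_a(\delta_j)+\delta_j^{1/2}\bigr).
\]
By \eqref{series}, the right side tends to $0$ as $k\to\infty$. This proves \eqref{tail}.\qed

\section{The left/right condition, proof of Corollary~\ref{coro}}\label{s.bv}

Let $a\in BV\cap L^\infty$, and let $\Phi$ denote the Fermi coordinates along a geodesic $\gamma$. For almost every $t$, the function $X\mapsto a(\Phi(t,X))$ has bounded variation near $0$ \cite[Section 3.11]{AFP}. This gives the limits $a_\gamma^\pm(t)$. Geodesics close to $\gamma$ are graphs $X=X(t)$. They solve a second order equation whose linearisation at $X=0$ is $J''+K_M(\gamma)J=0$. By Theorem~\ref{th.main} and Remark~\ref{r.ex}, we have to show that \eqref{ggcc} is equivalent to \eqref{LR}.

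Suppose that \eqref{LR} fails for some $\gamma$ and $J$. Fix $T,\eta>0$. For small $s>0$, consider the geodesic $X=sJ(t)+O(s^2)$. Let $\Gamma$ be the tube of radius $\eta s$ around its segment of length $T$ starting at $t=0$. Up to end pieces of area $O(s^2)$, $\Gamma$ lies in the image of $\{0\le t\le T,\ |X-sJ(t)|\le2\eta s\}$. Dominated convergence gives
\[
\limsup_{s\to0}\frac1{\eta s}\int_\Gamma a\lesssim\bigl|\{t\in[0,T]:\ |J(t)|\le2\eta\}\bigr| .
\]
The right side tends to $0$ with $\eta$, so \eqref{ggcc} fails.

Conversely, suppose that \eqref{ggcc} fails. There are geodesics $\gamma_n:[-n,n]\to M$ and radii $\ep_n\to0$ whose tubes $\Gamma_n$ satisfy $\ep_n^{-1}\int_{\Gamma_n}a\to0$. We may assume that $\gamma_n$ converges to a geodesic $\gamma$. On compact intervals, $\gamma_n$ is then a graph $X=X_n(t)$ over $\gamma$.

Put $s_n=|X_n(0)|+|X_n'(0)|$. After extraction, $X_n=s_n(J+o(1))$ locally uniformly, for some Jacobi field $J\not\equiv0$; if $s_n=0$, any $J$ will do. If $J(t)\ne0$ and $n$ is large, the interval
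\[
X_n(t)+\operatorname{sign}J(t)\cdot(0,\ep_n)
\]
lies on the side $\operatorname{sign}J(t)$ of $0$. It shrinks to $0$, and its image under $\Phi(t,\cdot)$ lies in $\Gamma_n$. Fatou's lemma on compact intervals shows that the left side of \eqref{LR} vanishes.

It remains to treat flat tori, where $J$ is affine. Taking $J=\pm1$ shows that the stated condition on closed geodesics is necessary. Assume that it holds; in particular $a\ne0$. It suffices to show that no trace $a_\gamma^\pm$ vanishes on a half-line. For closed $\gamma$ this follows from periodicity.

Let $\gamma$ be non closed, with direction $e$. Let $\mathcal C$ be a simple closed geodesic, and let $\tau$ be the return time to $\mathcal C$ in direction $e$. The function $F(y)=\int_0^\tau a(y+te)\,dt$ has bounded variation on $\mathcal C$. If $a_\gamma^+$ or $a_\gamma^-$ vanished on a half-line, the corresponding one-sided limit of $F$ would vanish on a dense subset of $\mathcal C$. This limit is continuous from that side, so $F=0$ almost everywhere. Then $a=0$, a contradiction.\qed

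\end{document}
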